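\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cnj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
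\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\half}[1]{\lceil #1/2\rceil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cord}{cord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Integral operators in arbitrary rank]{Integral operators and bispectral functions\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture from the 1980s predicts that the time and band limiting operator of a bispectral function commutes with a differential operator. We determine when this is so. Consider any bispectral function of rank $r$, pair it with a dual function, and limit the two variables to contours with $n_1$ and $n_2$ distinct regular endpoints. A nonconstant commuting differential operator exists if and only if $r^2n_1n_2\le 4$. In particular, the theorem of Casper and Yakimov extends to all bispectral functions of ranks $1$ and $2$, with no self-adjointness assumption, while the conjecture fails in every rank $r\geq 3$. When $r^2n_1n_2=4$ the commuting operators form a commutative algebra, and we give a sharp bound for the genus of its spectral curve. The proofs rest on an exact formula for the growth of an arbitrary Fourier algebra and on a reciprocity law for the Adler traces in the two variables.
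\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result on commuting differential operators}\label{1.1}
Following Duistermaat and Gr\"unbaum \cite{DG}, a nonzero meromorphic function $\psi(x,y)$ on a product of two domains is {\em bispectral} if it satisfies equations
\[
\fl_x\psi=g(y)\psi,\qquad \fb_y\psi=f(x)\psi
\]
with ordinary differential operators $\fl,\fb$ and nonconstant functions $f,g$. Its {\em rank} is the greatest common divisor of the orders of all such $\fl$. A {\em dual function} $\psi^*$ is a nonzero solution of the formally adjoint system (Definition \ref{dual}). One always exists. For $e^{xy}$ it is $e^{-xy}$, and the Airy and Bessel functions are their own duals. Two contours $\Gamma_1,\Gamma_2$ determine the time and band limiting operator
\begin{equation}\label{T}
(Tu)(x)=\int_{\Gamma_1}K(x,z)u(z)\,dz,\qquad K(x,z)=\int_{\Gamma_2}\psi(x,y)\psi^*(z,y)\,dy .
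\end{equation}
The study of bispectrality grew out of the following expectation, which is stated in \cite[\S1.1]{CY} with $\psi$ in the place of $\psi^*$.

\begin{cnj}
For every bispectral function and reasonable contours, $T$ commutes with a nonconstant differential operator.
\end{cnj}

The following cases were known.
\begin{enumerate}
\item The sine, Bessel and Airy kernels commute with second order operators, by the work of Slepian and Pollak \cite{SP}, Slepian \cite{S}, and Tracy and Widom \cite{TW}. Gr\"unbaum \cite{G} treated two families of Darboux transformations of Bessel functions.
\item Casper and Yakimov \cite[Theorem A]{CY}, carrying out a plan announced in \cite{GY}, proved the conjecture for all {\em self-adjoint} bispectral Darboux transformations of the exponential, Airy and Bessel functions. For the exponential family each contour must have opposite endpoints.
\item Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ1} used the adjoint wave function to treat all bispectral functions of rank $1$ on {\em semi-infinite} contours. They remark that the results for finite intervals do not extend to this generality.
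\item The same authors \cite{CGYZ2} began the study of the algebra of all commuting differential operators. They computed commuting pairs in it for two Darboux transformations of the Airy function, and found an elliptic spectral curve in one case.
\end{enumerate}

Every bispectral function can be {\em normalized} by changing the two coordinates and multiplying by functions of one variable (\S\ref{2.1}). The exponential and Airy functions are already normalized, and for the rank $2$ Bessel functions the normalized coordinates are $x^2$ and $y^2$. Our contours are finite unions of arcs. Their {\em endpoints} are required to be regular points of the differential equations. An arc may also run off to infinity or to a singular point if it produces no boundary terms there, and such ends are not counted. We call these contours {\em admissible}; see \S\ref{2.3}.

\begin{thmA}
Let $\psi$ be a normalized bispectral function of rank $r$ and let $\psi^*$ be a dual function. Let $\Gamma_1,\Gamma_2$ be admissible contours whose endpoints occupy $n_1\geq1$ and $n_2\geq1$ points of $\bbc$, respectively.

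{\em (i)} If $r^2n_1n_2\le4$, then $T$ commutes with a differential operator of positive order with rational coefficients.

{\em (ii)} If $r^2n_1n_2>4$ and the endpoints of $\Gamma_2$ occupy pairwise distinct points, then every differential operator with smooth coefficients that commutes with $T$ is a constant.
\end{thmA}

The proof gives more. Let $\delta$ be the integer attached to $\psi$ in Theorem B below.
\begin{enumerate}
\item The {\bf order} in (i) can be taken at most $\delta+2$ if $n_2\le2$, and at most $2\delta+4$ otherwise (Theorem \ref{prolate}). The bound $\delta+2$ is attained in Example \ref{CM1}.
\item If the endpoints of $\Gamma_2$ are distinct, {\bf all commuting operators} lie in the Fourier algebra of $\psi$, where they are cut out by linear conditions at the endpoints (Theorem \ref{commutant}). If moreover $r^2n_1n_2=4$, they form a {\bf commutative algebra} whose spectral curve has arithmetic genus at most $\delta/2$.
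\item Every bispectral function of rank $r$ is a {\bf bispectral Darboux transformation} of an eigenfunction of an operator of order $r$ (Theorem \ref{darboux}). Together with \cite{DG,W}, this describes the functions that occur in (i).
\end{enumerate}

We single out three special cases of Theorem A.
\begin{enumerate}
\item For the kernel \eqref{T}, the conjecture holds at every point of Wilson's adelic Grassmannian \cite{W}, on any two finite arcs that avoid the singular points.
\item It holds for every bispectral function of rank $2$, with one endpoint in each normalized coordinate. These two cases contain the commutativity theorem of \cite{CY}; see Remark \ref{compare}.
\item It fails for every bispectral function of rank at least $3$. The higher Airy functions are counterexamples with $\psi^*=\psi$, so they also disprove the conjecture as it is worded in \cite{CY} (Example \ref{higher}).
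\end{enumerate}
We make no claim about the kernel $\int\psi(x,y)\psi(z,y)\,dy$ when $\psi$ is not its own dual up to a reflection.

\subsection{Main result on the size of Fourier algebras}
The {\bf Fourier algebra} $\cF$ of $\psi$ consists of the differential operators $\fd$ in $x$, with meromorphic coefficients, such that $\fd\psi=b(\fd)\psi$ for some differential operator $b(\fd)$ in $y$. No nonzero operator in one variable annihilates $\psi$, and $b$ is an anti-isomorphism onto its image \cite[Proposition 2.4]{CY}. Put $\cord\fd=\ord b(\fd)$, and let $\cF^{\ell,m}$ be the subspace on which $\ord\le\ell$ and $\cord\le m$.

\begin{thmB}
Let $\psi$ be any bispectral function of rank $r$. Its rank in the variable $y$ is also $r$, and there is an integer $\delta\geq0$ such that
\[
\dim\cF^{r\ell,rm}=r\ell m+\ell+m+1-\delta
\]
whenever $\ell$ and $m$ are both large.
\end{thmB}

Estimates of this kind for Darboux transformations are proved in \cite{CY}, where it is also noted that no direct proof of the equality of the two ranks was known. For $r=1$ the formula is \cite[Theorem E]{CGYZ1}, and $\delta=2n$ on the $n$-th Calogero--Moser stratum. Our proof uses no classification of bispectral functions.

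As in \cite{CY,GY}, we look for commuting operators by comparing $\dim\cF^{\ell,m}$ with the number of conditions imposed at the endpoints. When $r^2n_1n_2=4$ and no symmetry is available, this count yields nothing. The new point is that the conditions are linearly dependent. We show that the Adler traces in $x$ and $y$ are proportional (Section \ref{s3}). From this we construct a {\em pseudodifferential} analog of the prolate spheroidal operator, whose powers supply the missing relations (Section \ref{s4}). Section \ref{s5} shows that there are no commuting operators outside $\cF$. Sections \ref{s6} and \ref{s7} contain the examples and the classification result.

Operators are written in Gothic letters, $\fd^*$ is the formal adjoint, and $\ad_\fc(\fd)=[\fc,\fd]$. An operator $a(x)\partial^\ell+\cdots$ has symbol $a(x)\xi^\ell$ in degree $\ell$. For a space $W$ of operators, $\gr_\ell W$ is the space of degree $\ell$ symbols of its elements of order $\le\ell$. The degree of a rational function is its order of growth at infinity, and $\bbn=\{0,1,\dots\}$. Every construction has a mirror image, obtained by exchanging $x$ and $y$. Mirror images of algebras, traces and numerical invariants carry a prime.

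\section{Normalization of bispectral functions}\label{s2}
In this section we choose coordinates in which the Fourier algebra has rational coefficients, and we give the precise setting of Theorem A. The use of the ad-condition goes back to \cite{DG}, and similar localization arguments appear in \cite{BW}.

\subsection{Normalized coordinates}\label{2.1}
We may shrink the domain of $\psi$ without changing $\cF$. Indeed, if $\fd\psi=\fb\psi$ on a smaller domain, Cramer's rule expresses the coefficients of each operator through derivatives of $\psi$ at fixed values of the other variable.

Let $\cA$ and $\cB$ be the commutative subalgebras of $\cF$ given by $\ord\le0$ and by $\cord\le0$. Fix nonconstant elements $f\in\cA$ and $\fl\in\cB$, and put $N=\ord\fl>0$ and $N'=\cord f>0$. Commutation with an element of $\cA$ lowers the order, and commutation with an element of $\cB$ lowers the co-order. Both operations are therefore locally nilpotent on $\cF$. Hence $\cA\setminus0$ and $\cB\setminus0$ are Ore sets, and we write $\cA^{-1}\cF=\cF\cA^{-1}$ and $\cB^{-1}\cF=\cF\cB^{-1}$ for the localizations.

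\begin{prop}\label{normal}
After a change of the coordinate $x$ and multiplication of $\psi$ by a function of $x$, the following hold.
\begin{enumerate}
\item[(a)] $\cA\subseteq\bbc[x]$, and $\cA$ contains a nonzero ideal of $\bbc[x]$.
\item[(b)] $\cA^{-1}\cF$ equals $\cR:=\bbc(x)[\partial_x]$.
\item[(c)] There is $k\geq1$ such that $\gr_\ell\cF\subseteq\bbc[x]\epsilon_\ell$ for all $\ell$, where
\[
\epsilon_\ell:=x^{\ell-\lfloor\ell/k\rfloor}\xi^\ell\qquad(\ell\in\bbz).
\]
A nonzero element of $\cB$ has order $\ell\in k\bbn$ and symbol in $\bbc\epsilon_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a coordinate $t$ in which $\fl=\partial_t^N+\cdots$. If $\fd=a(t)\partial_t^\ell+\cdots$ lies in $\cF$, then the coefficient of $\partial_t^{\ell+n(N-1)}$ in $\ad_\fl^n(\fd)$ is $N^na^{(n)}$. So $a$ is a polynomial, and it is constant if $\fd\in\cB$. In particular $\cA\subseteq\bbc[t]$. By L\"uroth's theorem the fraction field of $\cA$ is $\bbc(x)$ for a polynomial $x=x(t)$, say of degree $k$, and $\cA\subseteq\bbc[x]$. Since $\bbc[x]$ is finite over $\bbc[f]$, we get (a). We use $x$ as the new coordinate.

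The functions in $\cA^{-1}\cF$ form the field $\bbc(x)$. Applying powers of $\ad_x$, we see that all leading coefficients in $\cA^{-1}\cF$ lie in $\bbc(x)$, and that this algebra contains an operator $\partial_x+c(x)$. Replacing $\psi$ by $e^{\int c}\psi$ makes $c=0$. Now (b) follows by induction on the order.

The leading coefficient of $\fl$ in the coordinate $x$ is $(dx/dt)^N$, and it is a rational function of $x$. So if $dx/dt$ vanishes at one point of a fiber of $x(t)$, it vanishes on the whole fiber. A fiber of this kind with $j$ points accounts for $k-j\geq k/2$ of the $k-1$ zeros of $dx/dt$. Thus for $k>1$ there is exactly one such fiber, and $j=1$. After affine changes, $x=t^k$. The symbol $\zeta$ of $\partial_t$ satisfies $t\zeta=kx\xi$, so $\epsilon_\ell$ is proportional to $t^{\ell-k\lfloor\ell/k\rfloor}\zeta^\ell$ and
\begin{equation}\label{invariant}
\bbc[t]\zeta^\ell\cap\bbc(x)\xi^\ell=\operatorname{span}\{t^i\zeta^\ell: i\geq0,\ i\equiv\ell\bmod k\}=\bbc[x]\epsilon_\ell .
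\end{equation}
This proves (c).
\end{proof}

We call $\psi$ {\bf normalized} if (a)--(c) and their mirror images hold, and we assume this from now on. Note that $\epsilon_{-1}=\xi^{-1}$. The product $\epsilon_i\epsilon_j$ is $\epsilon_{i+j}$ or $x\epsilon_{i+j}$, and it is $\epsilon_{i+j}$ if $k$ divides $j$.

\subsection{Fractions and regular points}
The map $b$ extends to an anti-isomorphism between the skew fields of fractions of $\bbc(x)[\partial_x]$ and $\bbc(y)[\partial_y]$. These are embedded in the skew fields of formal pseudodifferential operators
\[
\Psi=\bbc(x)((\partial_x^{-1})),\qquad\Psi'=\bbc(y)((\partial_y^{-1})),
\]
which are complete in the topology defined by the order. Both $\ord$ and $\cord$ are thus defined on fractions. They are additive on products, and each drops by at least one when a product is replaced by a commutator. Put
\[
\fy=b^{-1}(y),\qquad\cR'=b^{-1}\big(\bbc(y)[\partial_y]\big)=\cF\cB^{-1}.
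\]
The algebra $\cB\subseteq\bbc[\fy]$ contains polynomials of all large degrees. Hence $r=\ord\fy$, the integer $k$ divides $r$, and the symbol of $\fy$ is proportional to $\epsilon_r$. In the same way, the rank in $y$ is $r'=\cord x$. We also have
\begin{equation}\label{intersection}
\cR\cap\cR'=\cF .
\end{equation}
To see this, take $\fd$ in the intersection and $0\neq a\in\cA$ with $a\fd\in\cF$. Then $a\fd\psi=b(\fd)b(a)\psi=a\,b(\fd)\psi$.

Let $\cO_p\subset\bbc(x)$ be the local ring at $p\in\bbc$, and let $\cD_p=\cO_p[\partial_x]$. We call $p$ {\bf regular} if $\fl\in\cD_p$ and the leading coefficient $h$ of $\fl$ does not vanish at $p$. At such a point $\cO_p\epsilon_\ell=\cO_p\xi^\ell$. Moreover $\cF\subseteq\cD_p$, so regularity does not depend on the choice of $\fl$. Indeed, let $\fd\in\cR\setminus\cD_p$, and let $a\partial^j$ be its highest term with a pole at $p$. The coefficient of $\partial^{N+j-1}$ in $[\fl,\fd]$ is $Nha'-jh'a$ modulo $\cO_p$, and this again has a pole. So no power of $\ad_\fl$ kills $\fd$.

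\subsection{Dual functions and admissible contours}\label{2.3}

\begin{defn}\label{dual}
A {\bf dual function} is a nonzero germ $\psi^*(x,y)$ such that $\fd^*\psi^*=b(\fd)^*\psi^*$ for all $\fd\in\cF$.
\end{defn}

\begin{lem}
There are $r$ linearly independent dual functions.
\end{lem}

\begin{proof}
On $\cB^{-1}\cR=\cR'\cA^{-1}$, let $\fd\in\bbc(x)[\partial_x]$ act as right multiplication by $\fd^*$, and let $\fb\in\bbc(y)[\partial_y]$ act as left multiplication by $b^{-1}(\fb^*)$. The two actions commute. The element $1$ generates the module and satisfies the equations of Definition \ref{dual}. The module is free over $\bbc(\fl)\otimes\bbc(x)$ with basis $1,\dots,\partial^{N-1}$, and $[\bbc(\fy):\bbc(\fl)]=N/r$. So it defines an integrable connection of rank $r$ over $\bbc(x,y)$. The solutions of this connection at a generic point, evaluated on $1$, are dual functions.
\end{proof}

Both $\psi$ and $\psi^*$ satisfy an ordinary differential equation in each variable. They therefore extend holomorphically to the product of the universal covers of the two sets of regular points. A {\bf contour} is a finite disjoint union of smooth oriented arcs in one of these covers, each parametrized by a closed, half-open or open interval. Its {\bf endpoints} are the ends that belong to it. Let $S_1,S_2\subset\bbc$ be the projections of the sets of endpoints of $\Gamma_1,\Gamma_2$. We assume $n_i=|S_i|\geq1$ and put
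\[
w_1(x)=\prod_{p\in S_1}(x-p),\qquad w_2(y)=\prod_{q\in S_2}(y-q).
\]

The {\bf concomitant} $\cC_\fd$ of an operator $\fd$ is the bilinear differential expression with
\[
(\fd u)v-u\,\fd^*v=\partial\,\cC_\fd(u,v).
\]
The contours are {\bf admissible} if two conditions hold. First, the integral defining $K$ converges locally uniformly near $\Gamma_1\times\Gamma_1$. Second, $\cC_{b(\fd)}(\psi(x,\cdot),\psi^*(z,\cdot))$ tends to $0$ at the open ends of $\Gamma_2$ for all $\fd\in\cF$ and $x,z\in\Gamma_1$. Both are automatic if $\Gamma_2$ is compact.

As in \cite[\S3.4]{CY}, an operator $\fd$ {\bf commutes} with $T$ if $\fd Tu=T\fd u$ for all $u\in C_c^\infty(\Gamma_1)$. The test functions need not vanish at the endpoints. A change of coordinates or of normalizing factors, with the corresponding change of $\psi^*$, only conjugates $T$.

\section{Growth and traces of Fourier algebras}\label{s3}
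In this section we determine the least co-order of an operator with a given symbol, which proves Theorem B. We then compare the residue traces in the two variables.

\subsection{Symbols and co-orders}
Consider the $(\cR,\cR')$-bimodule
\[
\cM=\cA^{-1}\cF\cB^{-1}=\cR\cB^{-1}=\cA^{-1}\cR',
\]
with subspaces $\cM^{\ell,m}$ defined as for $\cF$, now for all $\ell,m\in\bbz$. If $0\neq\fd\in\Psi$ has leading symbol $a(x)\epsilon_\ell$, we set $\deg\fd=\deg a$. Every $\fd\in\Psi$ has a unique expansion
\begin{equation}\label{expansion}
\fd=\sum_{n}\sum_{i=0}^{N-1}a_{i,n}(x)\,\partial^i\fl^n
\end{equation}
in which $n$ is bounded above.

\begin{lem}\label{coeff}
There is a constant $C$ such that $\deg a_{i,n}\le\cord(\fd)/r'+C$ for all $\fd\in\cM$ and all $i,n$. Moreover, $\cord\fd\geq r'\deg\fd$ for $0\neq\fd\in\cF$.
\end{lem}

\begin{proof}
Left multiplication by an element of $\cA$ shifts both sides of the first inequality equally, so we may take $\fd\in\cR'$. Choose $\fe_j\in\cF$ of co-order $j$ for $0\le j<N'$, and choose a basis $\fc_h\in\cB$ of $\bbc(\fy)$ over $\bbc(\fl)$. Each nonnegative integer is the co-order of exactly one element $f^s\fe_j$. Hence $\fd$ is a sum of terms $f^s\fe_j\fc_h\chi(\fl)$ with $\chi$ rational and $s\deg f\le\cord(\fd)/r'$. The finitely many operators $\fe_j\fc_h$ have finite expansions \eqref{expansion}, and $\chi(\fl)$ is a Laurent series in $\fl^{-1}$ with constant coefficients. This proves the first claim.

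Apply it to the leading term of $\fd^{Nn}$. We get $Nn\deg\fd\le Nn\cord(\fd)/r'+C$, and we let $n\to\infty$.
\end{proof}

\begin{prop}\label{symbols}
We have $r=r'$, and there is a bijection $\pi:\bbz/r\to\{0,\dots,r-1\}$ with $\pi(0)=0$ such that
\[
\gr_\ell\cM^{\ell,m}=\{a\epsilon_\ell:\ a\in\bbc(x),\ r\deg a+\pi(\ell)\le m\}\qquad(\ell,m\in\bbz).
\]
There is $\ell_0$ such that, for $\ell\geq\ell_0$ and all $m$, the same formula with $a\in\bbc[x]$ gives $\gr_\ell\cF^{\ell,m}$.
\end{prop}

\begin{proof}
For $\ell\in\bbz/r$ and $j\in\bbn$, let $\mu(\ell,j)\le\infty$ be the least co-order of an element of $\cF$ of degree $j$ whose order is $\ell$ modulo $r$. Right multiplication by $\cB$ shows that a finite minimum is attained at all large orders in the class $\ell$. By Lemma \ref{coeff}, $\mu(\ell,j)\geq r'j$.

Let $\rho(m)$ be the number of pairs with $\mu(\ell,j)\le m$. We claim that $\rho(m)=m+1$ for $m\geq0$. The elements of $\cF$ of co-order $\le m$ form a right $\bbc[\fl]$-module. For each value of the pair $(\ord\bmod N,\deg)$ on this module, choose an element of least order. These elements form a basis, by lexicographic induction on $(\ord,\deg)$. So the module has rank $\rho(m)N/r$. On the other hand, tensoring it with $\bbc(\fl)$ gives all elements of $\cR'$ of co-order $\le m$, a space of dimension $m+1$ over $\bbc(\fy)$. So the rank is $(m+1)N/r$, as claimed.

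The pairs counted by $\rho(r'J-1)=r'J$ have $j<J$, and there are only $rJ$ such pairs. Thus $r'\le r$, and $r'=r$ by symmetry. It follows that every pair with $j<J$ is counted, so
\[
\mu(\ell,j)=rj+\pi_j(\ell),\qquad 0\le\pi_j(\ell)<r .
\]
Each $\pi_j$ is a bijection because $\rho(m)-\rho(m-1)=1$. Left multiplication by $\cA$ gives $\pi_{j+e}\le\pi_j$ for all large $e$, and for bijections this forces equality. So all $\pi_j$ are equal to one map $\pi$, and $\pi(0)=0$ since $1\in\cF$.

The formula for $\cM$ follows by multiplying on the left by $\bbc(x)$ and on the right by $\bbc(\fy)$. For $\cF$, choose $\ell_0$ so that the minima with $j<\deg f$ are attained at every order $\ell\geq\ell_0$, and multiply by powers of $f$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Sigma=\{(\ell,m)\in\bbn^2:m\equiv\pi(\ell)\bmod r\}$, and let $\Sigma^{\ell,m}$ be its intersection with $[0,\ell]\times[0,m]$. By Proposition \ref{symbols}, the number
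\[
\dim\cF^{\ell,m}-\dim\cF^{\ell-1,m}-\dim\cF^{\ell,m-1}+\dim\cF^{\ell-1,m-1}
\]
is the indicator function of $\Sigma$ for $\ell\geq\ell_0$. For $m\geq\ell_0'$ it is the indicator function of the mirror set. Both sets are $r$-periodic in each variable, so they coincide. Thus this number differs from the indicator function of $\Sigma$ at finitely many points only, and
\begin{equation}\label{dimension}
\dim\cF^{\ell,m}=|\Sigma^{\ell,m}|-\delta\qquad(\ell\geq\ell_0,\ m\geq\ell_0')
\end{equation}
for a constant $\delta$. Propositions \ref{normal}(c) and \ref{symbols} give $\delta\geq0$. Finally, $|\Sigma^{r\ell,rm}|=r\ell m+\ell+m+1$.
\end{proof}

\subsection{Reciprocity of traces}
We shall use the identity
\begin{equation}\label{ore}
\fc^{-1}\fd=\sum_{i\geq0}(-1)^i\ad_\fc^i(\fd)\,\fc^{-i-1}.
\end{equation}
The remainder after $n$ terms is $(-1)^n\fc^{-1}\ad_\fc^n(\fd)\fc^{-n}$. Its order tends to $-\infty$, and for fractions so does its co-order.

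Let $\hM$ be the closure of $\{(\fd,b(\fd)):\fd\in\cM\}$ in $\Psi\times(\Psi')^{\mathrm{op}}$. It is stable under left multiplication by $\cR$, and also by $\cB^{-1}$ in view of \eqref{ore}. So $\hM$ is an algebra. By Proposition \ref{symbols}, elements of $\cM$ with a fixed nonzero leading symbol have co-order bounded below. By this fact and its mirror image, both projections of $\hM$ are injective. We therefore regard $\hM$ as a subalgebra of $\Psi$ with an anti-homomorphism $b:\hM\to\Psi'$. Passing to the limit in Proposition \ref{symbols} gives
\begin{equation}\label{basic}
\cord\fz\geq r\deg\fz+\pi(\ord\fz)\qquad(0\neq\fz\in\hM).
\end{equation}

For $\fz\in\Psi$ let $\res\fz$ be the coefficient of $\partial^{-1}$. By Adler's lemma \cite{A}, $\res[\fz_1,\fz_2]$ is the derivative of a rational function. Hence the functionals
\[
\tau_p(\fz)=\Res_{x=p}\res\fz,\qquad\Tr\fz=\sum_{p\in\bbc}\tau_p(\fz)
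\]
vanish on commutators. Note that $\Tr\fz$ is the coefficient of $x^{-1}$ in the expansion of $\res\fz$ at infinity.

\begin{prop}\label{reciprocity}
There is a constant $\gamma\neq0$ such that $\Tr\fz=\gamma\Tr'b(\fz)$ for all $\fz\in\hM$.
\end{prop}

\begin{proof}
In \eqref{expansion}, only the term $a_{N-1,-1}\partial^{N-1}\fl^{-1}$ contributes to $\res$. So by Lemma \ref{coeff} there is $C'$ such that $\Tr\fz=0$ whenever $\cord\fz\le-C'$. This holds on $\cM$, and then on $\hM$ by continuity.

Call the symbol of $b(\fz)$ the co-symbol of $\fz$, and let $\eta$ be the symbol of $\partial_y$. Every $a(y)\eta^m$ is the co-symbol of an element of $\cM$. If $m\neq-1$, it is therefore also the co-symbol of a commutator $[\fy,\fd]$ with $\fd\in\cM$. Subtracting such commutators, we see that it suffices to prove the formula when $\cord\fz\le-1$. We see in the same way that $\Tr\fz=0$ when $\cord\fz\le-2$. Thus for $\cord\fz\le-1$ we have $\Tr\fz=\lambda(\res b(\fz))$, where $\lambda$ is a linear functional on $\bbc(y)$.

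A commutator of elements with co-symbols $\eta$ and $a\eta^{-1}$ shows that $\lambda(a')=0$. So $\lambda$ kills polynomials. If $\deg a\le-2$, the mirror image of Proposition \ref{symbols} gives an element with co-symbol $a\eta^{-1}$ and order at most $-r-1\le-2$, so $\lambda(a)=0$. Hence $\lambda$ is a multiple $\gamma$ of the coefficient of $y^{-1}$ at infinity. Finally $\gamma\neq0$, because $\cM$ contains an element with leading symbol $x^{-1}\xi^{-1}$.
\end{proof}

\section{Operators with vanishing concomitants}\label{s4}
This section is purely algebraic, and $S_1,S_2$ may be any nonempty finite sets of regular points. Let $\cD_p^\circ$ be the set of operators in $\cD_p$ whose concomitant vanishes at $p$ on all pairs of functions. It is an algebra, since $\cC_{\fd\fe}(u,v)=\cC_\fd(\fe u,v)+\cC_\fe(u,\fd^*v)$. We study the {\bf prolate algebra}
\[
\cP=\{\fd\in\cF:\ \fd\in\cD_p^\circ\text{ for }p\in S_1,\ \ b(\fd)\in\cD_q^{\prime\circ}\text{ for }q\in S_2\}.
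\]
In the {\bf critical case} $r^2n_1n_2=4$ we define $\omega=(\alpha,\beta)$ by
\[
\begin{array}{c|cccc}
(r;n_1,n_2)&(1;2,2)&(2;1,1)&(1;4,1)&(1;1,4)\\ \hline
(\alpha,\beta)&(2,2)&(2,2)&(2,4)&(4,2)
\end{array}
\]
Thus $2\beta=rn_1\alpha$ and $2\alpha=rn_2\beta$, and $r$ divides $\alpha$ and $\beta$.

\begin{thm}\label{prolate}
{\em (a)} If $r^2n_1n_2>4$, then $\cP=\bbc$.

{\em (b)} If $r^2n_1n_2=4$, then $\cP$ is commutative. Each nonzero element has $(\ord,\cord)=j\omega$ for some $j\in\bbn$, and its symbol is proportional to $(w_1^{\alpha/2}\epsilon_\alpha)^j$. At most $\delta/2$ values of $j$ do not occur.

{\em (c)} If $r^2n_1n_2\le4$, then $\cP$ contains an operator of positive order. This order can be taken at most $\delta+2$ if $n_2\le2$, and at most $2\delta+4$ otherwise.
\end{thm}

The number of missing values in (b) is the arithmetic genus of the curve $\operatorname{Spec}\cP$, completed by one smooth point at infinity.

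\subsection{Local algebras}
We write $s=x-p$ for the local coordinate at $p$.

\begin{lem}\label{concomitant}
For $\ell\geq0$ we have $\gr_\ell\cD_p^\circ=s^{\half{\ell}}\cO_p\xi^\ell$.
\end{lem}

\begin{proof}
The algebra $\cD_p^\circ$ contains $\cO_p$, $s\partial$ and $\partial s\partial$, which gives one inclusion. Conversely, expand an element of order $\ell$ as $\sum_ns^{-n}P_n(s\partial)$, with polynomials $P_n$ of degree $\le\ell$. Its coefficients are regular at $p$, so $P_n(i)=0$ for integers $0\le i<n$. The concomitant of the $n$-th summand on the pair $s^\lambda,s^\nu$ is
\[
\frac{P_n(\lambda)-P_n(n-1-\nu)}{\lambda+\nu-n+1}\,s^{\lambda+\nu-n+1}.
\]
So the concomitant of the whole operator on $s^i,s^{n-1-i}$ has value $P_n'(i)$ at $p$. Thus $P_n$ has $n$ double roots, and it vanishes if $2n>\ell$. The leading coefficient of the operator is therefore divisible by $s^{\half{\ell}}$.
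\end{proof}

We use the standard microlocalization procedure. Let $W\subseteq\Psi$ be a subalgebra and let $Z\subseteq W\setminus0$ be a commutative multiplicative set. By \eqref{ore}, the closure of $\{\fd\fc^{-1}:\fd\in W,\ \fc\in Z\}$ is an algebra. Its symbols are those of $W$ divided by those of $Z$. We say that it is obtained by {\em inverting} $Z$. An element of a closed subalgebra is invertible there as soon as its symbol is invertible among the symbols of that subalgebra.

\begin{lem}\label{local}
There are closed subalgebras $\cE_p\subset\Psi$, for $p\in\bbc$, with the following properties.
\begin{enumerate}
\item[(a)] $\cE_p$ contains $\cF$ and $\fy$, and $\gr_\ell\cE_p=\cO_p\epsilon_\ell$ for all $\ell\in\bbz$. If $p$ is regular, then $\cE_p=\cO_p((\partial^{-1}))$.
\item[(b)] $\tau_p$ vanishes on $\cE_p$.
\item[(c)] There is $\fx\in\bigcap_p\cE_p$ with $\ord(\fx-x)\le-2$.
\end{enumerate}
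\end{lem}

\begin{proof}
(a) Inverting the powers of $\fl$ in $\cF$ gives an algebra $\cE$ with $\gr_\ell\cE=\bbc[x]\epsilon_\ell$, by Proposition \ref{symbols}. Nonzero elements of $\cB$ are invertible in it, so $\fy\in\cE$. Choose $\fx\in\cE$ with leading symbol $x$. Let $\cE_p$ be obtained from $\cE$ by inverting all $a(\fx)$, where $a$ is a polynomial with $a(p)\neq0$. It has the stated symbols. For regular $p$ it is a closed subalgebra of $\cO_p((\partial^{-1}))$ with the same symbols, so the two are equal.

(b) Elements of $\cE_p$ of negative order have $\res$ in $\cO_p$. So it suffices to show that $\cO_p\epsilon_\ell$ is spanned by symbols of commutators for each $\ell\geq0$. The Poisson bracket with $\epsilon_k$ is a multiple of $\zeta^{k-1}\partial/\partial t$. By \eqref{invariant}, it maps $\bbc[x]\epsilon_{\ell-k+1}$ onto $\bbc[x]\epsilon_\ell$. The bracket with $x$ is $\pm\partial/\partial\xi$, and the image of $\cO_p\epsilon_{\ell+1}$ under it contains $x\cO_p\epsilon_\ell$. Since $\cO_p=\bbc+x\cO_p$, we are done.

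(c) Let $a=\res\fx$. Then $\res\fx^{j+1}=(j+1)x^ja$ for all $j\geq0$, so (b) shows that $a$ has no finite poles. Subtract from $\fx$ an element of $\cE$ with symbol $a\xi^{-1}$.
\end{proof}

For $p\in S_1$, let $\cG_p$ be obtained from $\cD_p^\circ$ by inverting the powers of $\partial s\partial$. For $p\notin S_1$, put $\cG_p=\cE_p$. Then for all $p\in\bbc$ and $\ell\in\bbz$,
\begin{equation}\label{G}
\gr_\ell\cG_p=w_1^{\half{\ell}}\cO_p\epsilon_\ell\qquad\text{and}\qquad\tau_p(\cG_p)=0 .
\end{equation}
For $p\in S_1$ the first formula follows from Lemma \ref{concomitant}. It implies that each element of $\cG_p$ is the sum of an element of $\cD_p^\circ$ and an element of negative order with $\res$ in $\cO_p$, which gives the second formula. This also shows that $\cP=\cH\cap\cF$, where
\[
\cH=\{\fz\in\hM:\ \fz\in\cG_p\text{ and }b(\fz)\in\cG'_q\text{ for all }p,q\in\bbc\}.
\]

A nonzero element of $\cH$ with $(\ord,\cord)=(\ell,m)$ has its symbol in $w_1^{\half{\ell}}\bbc[x]\epsilon_\ell$. So \eqref{basic} and its mirror image give
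\begin{equation}\label{twoineq}
m\geq rn_1\half{\ell},\qquad\ell\geq rn_2\half{m}.
\end{equation}
If $r^2n_1n_2>4$, the only solution in $\bbn^2$ is $\ell=m=0$. This proves Theorem \ref{prolate}(a).

\subsection{A pseudodifferential prolate operator}
We now assume that $r^2n_1n_2=4$. The first approximation in the next proof is an anticommutator, modeled on the algebraic Heun operator of \cite{GVZ}.

\begin{prop}\label{formal}
There is $\fh\in\cH$ with $(\ord,\cord)=\omega$ and symbol proportional to $w_1^{\alpha/2}\epsilon_\alpha$. Moreover, $\cH=\bbc((\fh^{-1}))$.
\end{prop}

\begin{proof}
Say that $\fz\in\hM$ has {\em error} $(\ell,m)$ if, for all $p$ and $q$, the operator $\fz$ lies in $\cG_p$ modulo operators of order $\le\ell$, and $b(\fz)$ lies in $\cG_q'$ modulo operators of order $\le m$. We improve the error step by step.

\smallskip
{\em Step 1: the first approximation.} Put $u=w_1(x)^{\alpha/2}$ and $\fv=w_2(\fy)^{\beta/2}$. These have $(\ord,\cord)$ equal to $(0,\beta)$ and $(\alpha,0)$. We claim that
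\[
\fh_0=\tfrac12(u\fv+\fv u)
\]
has error $(\alpha-2,\beta-2)$. By symmetry it is enough to check the first entry. For $p\notin S_1$, replace $x$ in $u$ by the operator $\fx$ of Lemma \ref{local}(c). For $p\in S_1$, write $\alpha=2e$, $u=s^eu_0$ and $\fv=v_0\partial^\alpha+v_1\partial^{\alpha-1}+\cdots$, with $u_0,v_0,v_1\in\cO_p$. Then
\[
\fh_0=uv_0\partial^\alpha+(uv_1+eu'v_0)\partial^{\alpha-1}+\cdots,\qquad
(\partial s\partial)^e=s^e\partial^\alpha+e^2s^{e-1}\partial^{\alpha-1}+\cdots .
\]
So $\fh_0-u_0v_0(\partial s\partial)^e$ has order $\le\alpha-1$, and its symbol in that degree lies in $s^e\cO_p\xi^{\alpha-1}=\gr_{\alpha-1}\cG_p$. This proves the claim.

\smallskip
{\em Step 2: ordinary corrections.} Let $\fz$ have error $(\ell,m)$. For each $p$ write $\fz=\fz_p+\fe_p$ with $\fz_p\in\cG_p$ and $\ord\fe_p\le\ell$, and let $a_pw_1^{\half{\ell}}\epsilon_\ell$ be the symbol of $\fe_p$ in degree $\ell$. By Lemma \ref{local}(a), $a_p\in\cO_p$ for almost all $p$. Let $a$ be the sum over $p$ of the principal part of $a_p$ at $p$. By Proposition \ref{symbols} there is $\fd\in\cM$ of order $\le\ell$, with symbol $aw_1^{\half{\ell}}\epsilon_\ell$, such that
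\begin{equation}\label{correction}
\cord\fd\le rn_1\half{\ell}+r(\deg a+1)-1 .
\end{equation}
If $\cord\fd\le m$, then $\fz-\fd$ has error $(\ell-1,m)$, by \eqref{G}. Now $\deg a\le-1$. So by subtracting an element of $\cM^{\ell,m}$ we can
\begin{equation}\label{moves}
\text{lower $\ell$ by one if } m\geq rn_1\half{\ell}-1,\qquad
\text{lower $m$ by one if } \ell\geq rn_2\half{m}-1 .
\end{equation}
The second rule is the mirror image of the first. Both conditions are invariant under translation by $\omega$.

\smallskip
{\em Step 3: the critical correction.} Suppose that $\fz$ has the same leading symbol and co-symbol as $\fh_0$, and that it has error $(\ell,m)=(-1,-2)-n\omega$ with $n\geq0$. Then $b(\fz)^{n+1}$ lies in each $\cG_q'$ modulo operators of order $\le-2$. So $\Tr'b(\fz^{n+1})=0$ by \eqref{G}, and $\Tr\fz^{n+1}=0$ by Proposition \ref{reciprocity}.

Let $cw_1^{\alpha/2}\epsilon_\alpha$ be the symbol of $\fz$. Since $\half{\ell}=-n\alpha/2$, the operator $\fz^{n+1}-\fz_p^{n+1}$ has order $\le-1$ and symbol $(n+1)c^na_p\xi^{-1}$. By \eqref{G},
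\[
0=\Tr\fz^{n+1}=(n+1)c^n\sum_p\Res_pa_p .
\]
Hence $\deg a\le-2$, and \eqref{correction} gives $\cord\fd\le-n\beta-2=m$. So $\ell$ can be lowered in this case too.

\smallskip
{\em Step 4: iteration.} By symmetry we may assume in this step that $n_1\geq n_2$, so that $\alpha=2$. The initial error is $(0,\beta-2)$. If $\beta=4$, the rules \eqref{moves} allow $(0,2)\to(0,1)\to(0,0)$. In all cases they allow
\[
(0,0)\to(-1,0)\to(-1,-1)\to(-1,-2).
\]
Step 3 then leads to $(-2,-2)=(0,\beta-2)-\omega$, and the cycle repeats. The corrections have order $<\alpha$ and co-order $<\beta$, and they tend to zero in $\hM$. Since the algebras $\cG_p,\cG'_q$ are closed, the limit $\fh$ lies in $\cH$.

\smallskip
{\em Step 5: the algebra $\cH$.} The element $u\fv$ is invertible in $\hM$, and $\fh-u\fv$ has smaller order and smaller co-order. A geometric series gives $\fh^{-1}\in\hM$, and $\fh^{-1}\in\cH$ by \eqref{G}. Thus $\bbc((\fh^{-1}))\subseteq\cH$.

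Conversely, let $0\neq\fz\in\cH$. In the critical case, \eqref{twoineq} forces $\ell$ and $m$ to be even and both inequalities to be equalities. So $(\ell,m)=j\omega$ with $j\in\bbz$. By \eqref{basic}, the symbol of $\fz$ is then a constant multiple of that of $\fh^j$. Subtracting this multiple and repeating, we get $\fz\in\bbc((\fh^{-1}))$.
\end{proof}

\subsection{Relations among the endpoint conditions}
The algebra $\cP$ is the kernel of the map
\[
\cF\longrightarrow J:=\bigoplus_{p\in S_1}\cD_p/\cD_p^\circ\ \oplus\bigoplus_{q\in S_2}\cD'_q/\cD_q^{\prime\circ}
\]
that sends $\fd$ to the classes of $\fd$ and $b(\fd)$. Let $J_n\subset J$ be spanned by the classes of operators of order $\le n\alpha$ in the first sum and of order $\le n\beta$ in the second. By Lemma \ref{concomitant},
\[
\dim J_n=n_1\frac{n\alpha}2\Big(\frac{n\alpha}2+1\Big)+n_2\frac{n\beta}2\Big(\frac{n\beta}2+1\Big)=\frac{n^2\alpha\beta+n\alpha+n\beta}r .
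\]
So Theorem B gives
\begin{equation}\label{index}
\dim\cF^{n\alpha,n\beta}-\dim J_n=1-\delta\qquad(n\gg0).
\end{equation}

For $\fz\in\cH$ define a linear functional on $J$ by
\[
\phi_\fz\big((\fd_p),(\fb_q)\big)=\sum_{p\in S_1}\tau_p(\fd_p\fz)-\gamma\sum_{q\in S_2}\tau'_q\big(\fb_q\,b(\fz)\big).
\]
It is well defined by \eqref{G}.

\begin{lem}\label{relations}
{\em (a)} Each $\phi_\fz$ vanishes on the image of $\cF$.

{\em (b)} For $j\geq1$, the functional $\phi_\fz$ vanishes on $J_{j-1}$ if $\fz\in\fh^{-j}\bbc[[\fh^{-1}]]$, and $\phi_{\fh^{-j}}$ does not vanish on $J_j$.

{\em (c)} If $\phi_\fz=0$, then $\fz\in\cP$.
\end{lem}

\begin{proof}
(a) Let $\fd\in\cF$. For $p\notin S_1$ we have $\fd\fz\in\cE_p$, so $\tau_p(\fd\fz)=0$. The same holds in the variable $y$. The value of $\phi_\fz$ is therefore $\Tr(\fd\fz)-\gamma\Tr'b(\fz\fd)$, which is zero by Proposition \ref{reciprocity}.

(b) On $J_{j-1}$ all the products in $\phi_\fz$ have order $\le-2$. For the second claim take $p\in S_1$ and $\fd_p=s^{j\alpha/2-1}\partial^{j\alpha-1}$. Then $\fd_p\fh^{-j}$ has order $-1$, and its leading coefficient has a simple pole at $p$.

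(c) Let $p\in S_1$. The differential part of $\fz$ lies in $\cD_p^\circ$. If $a\partial^{-j-1}$ were the highest term of $\fz$ with a pole at $p$, then $\tau_p(s^i\partial^j\fz)=\Res_p(s^ia)$ would be nonzero for some $i\geq0$. So $\fz\in\cE_p$. The same argument applies in $y$, because $\gamma\neq0$. Hence $\fz$ belongs to the algebra
\[
\overline\cF=\{\fe\in\hM:\ \fe\in\cE_p\text{ and }b(\fe)\in\cE_q'\text{ for all }p,q\}\supseteq\cF .
\]
We show that $\overline\cF=\cF$. The symbols of $\overline\cF$ lie in $\bbc[x]\epsilon_\ell$. By \eqref{basic}, its nonzero elements have $\cord\geq0$, and by symmetry they have $\ord\geq0$. Using \eqref{basic} again, we get $\dim\overline\cF^{\ell,m}\le|\Sigma^{\ell,m}|$. So $\overline\cF/\cF$ is finite dimensional, by \eqref{dimension}. For each $\fe\in\overline\cF$ there are therefore nonzero $a\in\cA$ and $\fc\in\cB$ with $a\fe\in\cF$ and $\fe\fc\in\cF$. Thus $\fe\in\cR\cap\cR'$, and \eqref{intersection} applies.
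\end{proof}

\begin{proof}[Proof of Theorem \ref{prolate}(b) and (c)]
Since $\cP\subseteq\bbc((\fh^{-1}))$, only the last claim of (b) remains. Let $j_1,\dots,j_g$ be distinct positive integers that do not occur, and let $W$ be the span of $\fh^{j_1},\dots,\fh^{j_g}$. By Lemma \ref{relations}(b), the functionals $\phi_{\fh^{-1}},\dots,\phi_{\fh^{-n}}$ are independent on $J_n$. Let $W_n$ be the space of those $\fz\in W$ for which $\phi_\fz|_{J_n}$ is a combination of them. These spaces decrease with $n$.

If $\fz$ lies in every $W_n$, the combinations for different $n$ are compatible, again by Lemma \ref{relations}(b). They define $\fz_-\in\fh^{-1}\bbc[[\fh^{-1}]]$ with $\phi_{\fz-\fz_-}=0$. Then $\fz-\fz_-\in\cP$ by Lemma \ref{relations}(c), and the choice of the $j_i$ forces $\fz=0$. So $W_n=0$ for large $n$.

For such $n$ we have $n+g$ independent functionals on $J_n$ that vanish on the image of $\cF^{n\alpha,n\beta}$. By \eqref{index},
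\[
n+1-g\ \geq\ \dim(\cP\cap\cF^{n\alpha,n\beta})\ \geq\ 1-\delta+n+g .
\]
Hence $2g\le\delta$, which proves (b).

For (c), add regular points to $S_1$ and $S_2$ until the critical case is reached. This can only make $\cP$ smaller, and it can be done with $\alpha=2$ if $n_2\le2$. By (b), some $j$ with $1\le j\le\delta/2+1$ occurs.
\end{proof}

\section{The differential operators commuting with $T$}\label{s5}
In this section we prove the following theorem. Together with Theorem \ref{prolate}, it implies Theorem A.

\begin{thm}\label{commutant}
Let $\Gamma_1,\Gamma_2$ be admissible. Every element of $\cP$ commutes with $T$. If the endpoints of $\Gamma_2$ have distinct projections, then every differential operator with smooth coefficients on $\Gamma_1$ that commutes with $T$ lies in $\cP$.
\end{thm}

\subsection{Integration by parts}
Functions of $(x,z)$ form a bimodule over differential operators, in which $\fd$ acts by $\fd_x$ on the left and by $\fd_z^*$ on the right. Thus $[\fd,K]=\fd_xK-\fd_z^*K$. Integrate by parts on $\Gamma_1$, first with test functions that vanish near the endpoints. We find that $\fd$ commutes with $T$ if and only if
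\begin{equation}\label{criterion}
[\fd,K]=0\qquad\text{and}\qquad\cC_\fd\big(u,K(x,\cdot)\big)(e)=0
\end{equation}
for all $u$, all $x\in\Gamma_1$ and all endpoints $e$ of $\Gamma_1$. For $\fd\in\cF$, integration by parts on $\Gamma_2$ gives
\begin{equation}\label{green}
[\fd,K]=\sum_e\pm\,\cC_{b(\fd)}\big(\psi(x,\cdot),\psi^*(z,\cdot)\big)(e),
\end{equation}
where $e$ runs over the endpoints of $\Gamma_2$. The first claim of Theorem \ref{commutant} follows. This is the argument of \cite[Theorem 5.1]{CY}.

From now on the endpoints of $\Gamma_2$ have distinct projections, and we identify them with the points of $S_2$.

\subsection{Boundary values}
Let $\Delta_q$ be the span of the functionals $v\mapsto v^{(j)}(q)$, and let $\Delta=\bigoplus_{q\in S_2}\Delta_q$. For $\lambda\in\Delta$ and $\fd\in\cF$, the function $\lambda(\psi)$ of $x$ satisfies
\[
\fd\,\lambda(\psi)=(\lambda\circ b(\fd))(\psi).
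\]
So $V=\Delta(\psi)$ is stable under $\cF$, and $E=\bbc(x)V$ is stable under $\cR$. Define $V_*$ and $E_*$ in the same way from $\psi^*$. By \eqref{green} and the Leibniz rule,
\begin{equation}\label{finiterank}
[\cF,K]\subseteq V\otimes V_*,\qquad[\cR,K]\subseteq E\otimes E_* .
\end{equation}

\begin{lem}\label{injective}
{\em (a)} The maps $\Delta\to V$ and $\Delta\to V_*$ are bijective.

{\em (b)} Let $a\in\cA$ be nonconstant, and let $v_i$ run over the functions $\partial_y^j\psi(x,q)$ with $q\in S_2$ and $0\le j<\cord a$. These form a $\bbc[a]$-basis of $V$, and there is a $\bbc[a]$-basis $v_i^*$ of $V_*$ such that
\begin{equation}\label{CD}
\big(a(x)-a(z)\big)K(x,z)=\sum_iv_i(x)v_i^*(z).
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\cD=\bigcap_{q\in S_2}\cD_q'$. Suppose that $\lambda\neq0$ and $\lambda(\psi)=0$, and choose $n$ with $\lambda\circ w_2^n=0$. By the mirror image of Proposition \ref{symbols}, the space $b(\cF)+w_2^n\cD$ has the same symbols as $\cD$ in all large degrees. So it has finite codimension in $\cD$. Therefore $\lambda\circ b(\cF)$, which kills $\psi$, has finite codimension in $\lambda\circ\cD$. The latter space contains some $\Delta_q$, so $\Delta_q(\psi)$ is finite dimensional. It is also stable under multiplication by $f(x)$, so it is zero. Then $\psi=0$, a contradiction. For $\psi^*$ use $b(\cF)^*$, which has the same symbols as $b(\cF)$.

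(b) The leading coefficient of $b(a)$ does not vanish on $S_2$. So composition with $b(a)$ raises the order of a functional by exactly $\cord a$, and the first claim follows from (a). For the same reason, the concomitant of $b(a)$ at $q$ is a nondegenerate pairing on jets of order $<\cord a$. Now apply \eqref{green} to $\fd=a$.
\end{proof}

In particular, $E$ is finite dimensional over $\bbc(x)$, and the $v_i$ form a basis of $E$ over $\bbc(a)$.

\begin{lem}\label{stabilizer}
If $\fd\in\cR$ and $\fd V\subseteq V$, then $\fd\in\cF$.
\end{lem}

\begin{proof}
Choose $0\neq a\in\cA$ with $a\fd\in\cF$, and fix $q\in S_2$. By Lemma \ref{injective}(a), for each $\lambda\in\Delta_q$ there is $\tilde\lambda\in\Delta_q$ with $\lambda\circ b(a\fd)=\tilde\lambda\circ b(a)$. So $b(a\fd)$ kills every holomorphic germ at $q$ that is killed by $b(a)$. These germs form a full set of solutions of $b(a)$. Hence $b(a\fd)=b(\fd)b(a)$ is right divisible by $b(a)$, which means that $\fd\in\cR'$. Apply \eqref{intersection}.
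\end{proof}

\begin{lem}\label{rational}
A meromorphic function $d(x)$ with $dE\subseteq E$ is rational.
\end{lem}

\begin{proof}
These functions form a finite field extension $\mathbb K$ of $\bbc(x)$.

\smallskip
{\em Step 1: $\mathbb K$ is unramified over every $p\in\bbc\setminus\{0\}$.} Put $\widehat E=\bbc((s))\otimes_{\bbc(x)}E$, where $s=x-p$. The space $V$ is finitely generated over $\cA$, and $\cA$ contains a nonzero ideal of $\bbc[x]$. So the closure $\widehat V$ of $V$ in $\widehat E$ lies between two $\bbc[[s]]$-lattices. It is stable under $\fl$.

Each place of $\mathbb K$ over $p$ gives a nonzero summand of $\widehat E$, which is a differential module over the completion of $\mathbb K$ at that place. Take a simple submodule $E_0$ of it. By the Levelt--Turrittin theorem \cite[Chapter 3]{PS}, a simple differential module over a field of complex Laurent series is a rank one module over a finite extension. So $E_0\cong\bbc((u))$, where $u^e=s$ and the ramification index divides $e$.

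On $E_0$ the operator $\fl$ acts as a scalar differential operator of order $N$, say $\sum_{j\geq-\kappa}u^jP_j(u\partial_u)$ with $P_{-\kappa}\neq0$. The leading coefficient of $\fl$ does not vanish at $p$, so $\kappa\geq eN$. For large $i$, the operator $\fl$ maps $u^i\bbc[[u]]$ bijectively onto $u^{i-\kappa}\bbc[[u]]$, and both are subspaces of finite codimension in $V_0=\widehat V\cap E_0$. The induced map
\[
V_0/u^i\bbc[[u]]\longrightarrow V_0/u^{i-\kappa}\bbc[[u]]
\]
has a kernel of dimension at least $\kappa$, and this kernel lifts to the kernel of $\fl$ in $E_0$. Thus $eN\le\kappa\le N$, and $e=1$.

\smallskip
{\em Step 2.} It follows that $\mathbb K=\bbc(d)$ with $d=x^{1/e}$ for some $e\geq1$. Choose $0\neq a\in\cA$ such that $ad$ and $ad^{-1}$ preserve $V$. Write $\ad_\fl^n(ad)=d\,\fe_n$. Then $\fe_n\in\cR$, and
\[
\fe_{n+1}=[\fl,\fe_n]+(d^{-1}\fl d-\fl)\fe_n,\qquad
d^{-1}\fl d-\fl=\sum_{i=1}^N\binom{1/e}{i}x^{-i}(-\ad_x)^i(\fl).
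\]
The $i$-th term of the sum has co-order $\le-i$. So the co-order of $\fe_n$ strictly decreases as long as $\fe_n\neq0$. On the other hand, $a\fe_n=(ad^{-1})(d\,\fe_n)$ preserves $V$, so it lies in $\cF$ by Lemma \ref{stabilizer}. Its co-order cannot be a negative integer, and hence $\fe_n=0$ for large $n$.

Let $\fu=d\,\fe_n$ be the last nonzero term. It commutes with $\fl$. By Schur's theorem the centralizer of $\fl$ is commutative, so $\fu$ commutes with $\cB$. Thus $\fu$ induces an endomorphism of $\Delta\cong V$ that commutes with a nonzero ideal of $\bbc[y]$. Nonzero polynomials act surjectively on $\Delta$, so this endomorphism is $\bbc[y]$-linear. It therefore acts on each $\Delta_q$ as composition with a formal power series $c(y)$ in $y-q$. This means that $\fu\psi=c(y)\psi$ as series in $y-q$, so $\fu\psi/\psi$ does not depend on $x$. Hence $\fu\in\cF\subseteq\cR$, and $d$ is rational.
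\end{proof}

\subsection{Proof of the converse}
Let $\fd$ have smooth coefficients on $\Gamma_1$ and satisfy \eqref{criterion}. In Steps 1 and 3 we use \eqref{CD} with $a=f$.

\smallskip
{\em Step 1: $\fd\in\cR$.} Let $I$ and $\tilde I$ be arcs of $\Gamma_1$, possibly equal. Let $\cS$ and $\tilde\cS$ be the rings of smooth functions on them, localized at the nonzero polynomials. We prove the following claim by induction on $\ell$: if $\fe$ and $\tilde\fe$ are operators of order $\le\ell$ over $\cS$ and $\tilde\cS$, and
\[
\fe_xK-\tilde\fe_z^*K\in\cS\otimes\tilde\cS,
\]
then $\fe$ and $\tilde\fe$ are the same element of $\cR$. For $\ell<0$ there is nothing to prove.

Let $d$ and $\tilde d$ be the coefficients of $\partial^\ell$. Substitute \eqref{CD}, multiply by $(f(x)-f(z))^{\ell+1}$, and reduce modulo $f(x)-f(z)$. We obtain
\[
\sum_id\,(f')^\ell v_i\otimes v_i^*=\sum_iv_i\otimes\tilde d\,(f')^\ell v_i^*\qquad\text{in }\cS\otimes_{\bbc(f)}\tilde\cS .
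\]
The $v_i^*$ are independent over $\bbc(f)$, so $d\,(f')^\ell v_i\in E$ for all $i$. Thus $dE\subseteq E$. In particular $d$ is a ratio of two elements of $E$, and it is rational by Lemma \ref{rational}. By \eqref{finiterank} we may subtract $d\partial^\ell$ from both operators, and so assume that $d=0$. The same identity then gives $\tilde d=0$, which completes the induction. Applied to the restrictions of $\fd$ to all pairs of arcs, the claim shows that $\fd\in\cR$.

\smallskip
{\em Step 2: $\fd\in\cF$, and the concomitant of $b(\fd)$ vanishes on $S_2$.} There are elements $a\in\cA$ of arbitrarily large co-order with $\fd a\in\cF$. Since $[\fd,K]=0$, formulas \eqref{CD} and \eqref{finiterank} give
\[
\sum_i(\fd v_i)\otimes v_i^*=\fd_x[a,K]=[\fd a,K]\in V\otimes V_* .
\]
So $\fd v_i\in V$ for all $i$. Letting $\cord a$ grow, we get $\fd V\subseteq V$, and $\fd\in\cF$ by Lemma \ref{stabilizer}. Now \eqref{green} applies to $\fd$. By Lemma \ref{injective}(a), it shows that the concomitant of $b(\fd)$ vanishes at each point of $S_2$.

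\smallskip
{\em Step 3: the concomitant of $\fd$ vanishes on $S_1$.} Fix a test function $u$ and an endpoint $e$ of $\Gamma_1$. The functional $\lambda=\cC_\fd(u,\cdot)(e)$ kills $K(x,\cdot)$, by \eqref{criterion}. So
\[
\sum_iv_i(x)\,\lambda\Big(\frac{v_i^*(\cdot)}{f(x)-f(\cdot)}\Big)=0 .
\]
The coefficient of each $v_i$ is a rational function of $f(x)$, so it vanishes. Expanding it at infinity gives $\lambda(f^nv_i^*)=0$ for all $n$ and $i$. Thus $\lambda$ kills $V_*$, and hence it kills $\psi^*(\cdot,y)$ for all $y$. By the mirror image of Lemma \ref{injective}(a), applied to the single point $e$, we get $\lambda=0$. So $\fd\in\cP$. This completes the proofs of Theorem \ref{commutant} and Theorem A. \qed

\begin{remk}\label{compare}
For the self-adjoint functions of \cite{CY}, the description of adjoints in \cite[\S3.3]{CY} shows that one may take $\psi^*=\psi$ in rank $2$ and $\psi^*(x,y)=\psi(-x,y)$ in rank $1$. The contours used there have $(r;n_1,n_2)=(2;1,1)$ or $(1;2,2)$; in the Bessel case the two endpoints $\pm p$ have the same normalized coordinate. In rank $1$ the kernel of \cite{CY} differs from ours by the reflection $x\mapsto-x$. This reflection is an involution of $\cP$ that fixes all symbols, by Theorem \ref{prolate}(b). So it is the identity on $\cP$, and the elements of $\cP$ commute with the integral operator of \cite{CY} as well.
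\end{remk}

\section{Examples}\label{s6}
By Theorem \ref{prolate}, a commuting operator can be found by solving a finite linear system in $\cF^{n\alpha,n\beta}$ with $n=\lfloor\delta/2\rfloor+1$. In this section we give the first new solution, followed by two families of kernels for which none exists.

\subsection{Arcs with arbitrary endpoints}
\begin{ex}\label{CM1}
The function $\psi=e^{xy}\big(1-\frac1{xy}\big)$ lies in the first Calogero--Moser stratum, so $r=1$ and $\delta=2$. Its dual is $\psi(-x,y)$. Let $\Gamma_1$ and $\Gamma_2$ be arcs that avoid $0$ and join the roots of $w_1=x^2+a_1x+a_0$ and of $w_2=y^2+c_1y+c_0$, respectively. Then
\[
K(x,z)=\Big[e^{(x-z)y}\Big(\frac1{x-z}+\frac1{xyz}\Big)\Big]_{y\in\partial\Gamma_2}.
\]
The operator $T$ commutes with
\[
\fd=\partial^2w_1^2\partial^2+c_1(\partial w_1^2\partial^2+\partial^2w_1^2\partial)+\partial w_1u_2\partial+c_1(w_1u_1\partial+\partial w_1u_1)+u_0,
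\]
where
\begin{align*}
u_2&=(c_1^2+2c_0)(x^2+a_1x)+a_0c_1^2+2-\frac{2a_1}x-\frac{4a_0}{x^2},\\
u_1&=c_0(x^2+a_1x)+1-\frac{a_1}x-\frac{3a_0}{x^2},\\
u_0&=c_0^2(x^2+a_1x)^2+(2c_1^2+6c_0)x^2+2a_1(c_1^2+2c_0)x\\
&\qquad-\frac{2a_0a_1(c_1^2+c_0)}x-\frac{2a_0^2c_1^2+4a_0}{x^2}-\frac{6a_0a_1}{x^3}-\frac{8a_0^2}{x^4}.
\end{align*}
To check this, compare coefficients in the expansion $\psi=\sum_{n\geq-1}\frac n{(n+1)!}(xy)^n$. One finds that $b(\fd)$ is obtained from $\fd$ by the exchange $x\leftrightarrow y$, $a_i\leftrightarrow c_i$. The concomitants of both operators vanish at the endpoints term by term.

With $\theta=x\partial$, the space $\cF^{2,2}$ has the basis
\[
1,\quad\theta,\quad\theta^2,\quad x^2,\quad\partial^2-2x^{-2},\quad x(\theta+1),\quad x^{-1}(\theta^2-1).
\]
Up to renaming the variable, $b$ fixes the first three elements, exchanges the next two, and exchanges the last two. The endpoint conditions have a nonconstant solution in this space only if $a_1=c_1=0$. So for all other endpoints the least order is $4=\delta+2$, and the spectral curve has arithmetic genus $1=\delta/2$.
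\end{ex}

\subsection{Kernels with no commuting differential operator}
\begin{ex}\label{higher}
The higher Airy function
\[
\Ai_{2n+1}(x)=\frac1\pi\int_0^\infty\cos\Big(\frac{t^{2n+1}}{2n+1}+xt\Big)dt
\]
is killed by $\fl=(-1)^{n+1}\partial^{2n}-x$. It decays faster than exponentially as $x\to+\infty$, together with its derivatives. The function $\psi=\Ai_{2n+1}(x+y)$ satisfies
\[
\fl_x\psi=y\psi,\qquad\fl_y\psi=x\psi,\qquad\partial_x\psi=\partial_y\psi .
\]
So $\cF$ contains the Weyl algebra. Its leading coefficients are polynomials, as in the proof of Proposition \ref{normal}, so $\cF$ equals the Weyl algebra. Thus $\psi$ is normalized and has rank $2n$. The map $b$ commutes with formal adjoints, so $\psi^*=\psi$. By Theorem A(ii), for $n\geq2$ and every real $p$, the integral operator on $[p,\infty)$ with kernel
\[
\int_0^\infty\Ai_{2n+1}(x+y)\Ai_{2n+1}(z+y)\,dy
\]
commutes with no nonconstant differential operator. These are the multicritical edge kernels of \cite{LMS}. Here $\psi$ is entire, square integrable on $\Gamma_1\times\Gamma_2$, and self-adjoint in the sense of \cite{CY}.
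\end{ex}

\begin{ex}
Take $\psi=e^{xy}$. Let $\Gamma_1$ be a union of $j_1$ disjoint compact real intervals, and let $\Gamma_2$ be a union of $j_2$ such intervals on the imaginary axis. This is the concentration problem for several time windows and frequency bands; see \cite{M,SSJCM} for earlier work on the bandpass case. Here $r^2n_1n_2=4j_1j_2$. So a nonconstant commuting differential operator, of any order, exists only in the case $j_1=j_2=1$ of \cite{SP}.
\end{ex}

\section{Classification of bispectral functions of small rank}\label{s7}
In this section we describe the functions to which Theorem A(i) applies. Recall from \cite[\S3.1]{CY} that $\psi_0$ is a {\bf bispectral Darboux transformation} of $\psi$ if
\[
\psi_0=\frac1{a(x)c(y)}\,\fu\psi,\qquad\psi=\tilde\fu\,\frac1{\tilde a(x)\tilde c(y)}\,\psi_0
\]
for some $\fu,\tilde\fu\in\cF$ and polynomials $a,\tilde a,c,\tilde c$. In that case $\psi_0$ is bispectral \cite{BHY1}, and $\psi$ is a bispectral Darboux transformation of $\psi_0$ \cite[\S3.1]{CY}.

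\begin{thm}\label{darboux}
Every normalized bispectral function of rank $r$ is a bispectral Darboux transformation of a bispectral function $\psi_0$ with $\fl_0\psi_0=y\psi_0$, where $\fl_0\in\cR$ has order $r$.
\end{thm}

\begin{proof}
Choose $\fc=c(\fy)\neq0$ with $\fc\,\bbc[\fy]\subseteq\cB$. The left $\cR$-module generated by $\bbc[\fy]$ is contained in $\cR\fc^{-1}$. Left ideals of $\cR$ are principal, so this module equals $\cR\fv\fc^{-1}$ for some $\fv\in\cR$. It contains $1$ and is stable under right multiplication by $\fy$. Hence there are $\tilde\fv,\fl_0\in\cR$ with
\[
\tilde\fv\fv=\fc,\qquad\fl_0\fv=\fv\fy .
\]
In particular $\ord\fl_0=r$. Put $\psi_0=c(y)^{-1}\fv\psi$. Then $\tilde\fv\psi_0=\psi$. Applying the identity $\fl_0\fv\fc=\fv(\fy\fc)$ to $\psi$ gives $\fl_0\psi_0=y\psi_0$. Finally, Proposition \ref{normal}(b) lets us write $\fv=a^{-1}\fu$ and $\tilde\fv=\tilde\fu\,\tilde a^{-1}$ with $\fu,\tilde\fu\in\cF$ and $a,\tilde a\in\cA$.
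\end{proof}

The functions of rank $1$ are parametrized by the adelic Grassmannian \cite{W}. By \cite{DG}, the bispectral operators of order $2$ are, up to normalization, the Airy operator, the Bessel operators, and certain Darboux transformations of Bessel operators. So every bispectral function of rank $2$ is obtained by Darboux transformations from an eigenfunction of an Airy or Bessel operator. This is the picture suggested by \cite{BHY2,KR} and by the classification conjecture recorded in \cite[\S3.1]{CY}.

\end{document}
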